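# Diametric Problem for Deletion Channels: Exact Erdős–Ko–Rado and Kleitman Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a family of $q$-ary words of length $n$ in which any two words have a common subsequence of length $n-t$. Such a family is an anticode of diameter $t$ in the Levenshtein metric, and the diametric problem asks for its largest possible size $M_q(n,t)$. To our knowledge, exact values have been published only for $t=1$. We show that if $q\ge t+2$, and either $q>10^6t^2$ or $n\ge n_0(t)$, then $M_q(n,t)=\sum_{i=0}^t\binom ni(q-1)^i$ and every optimal anticode consists of the supersequences of a single word. The condition $q\ge t+2$ cannot be relaxed. For binary words, $t\ge2$ and large $n$, we show that every optimal anticode is a ball. We also determine $M_q(n,t)$ within a factor of $180^t$ for all $q$, $n$ and $t$.

## I. Introduction

The *diametric problem* asks for the largest subsets of a metric space that have a prescribed diameter. Such subsets are called *anticodes*. Kleitman [1] solved the problem for the binary Hamming space, and Ahlswede and Khachatrian [2] solved it for larger alphabets. Its constant-weight version is the intersection problem of Erdős, Ko and Rado [3]. Anticodes also underlie the packing bounds of coding theory, since the inputs that can produce a given channel output are pairwise confusable [4].

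Our subject is the $t$-deletion channel. Here two words of length $n$ are confusable when they have a common subsequence of length $n-t$. The obvious anticode consists of all supersequences of one word of length $n-t$, and the Erdős–Ko–Rado question is whether it is optimal. Bar-Lev, Etzion and Yaakobi [5] solved the binary problem for $t=1$. They remark that their results extend to other alphabets, and they leave larger diameters untreated.

Several neighbouring quantities are understood:

- the typical size of a ball formed by a fixed mixture of insertions and deletions [6];
- the size of a ball formed by one insertion and one deletion [7], and its maximum [5];
- the asymptotic maximum size of the intersection of two deletion balls whose centers are at a given distance [8].

In this paper, we give exact answers for every diameter. For each $t$, we settle the Erdős–Ko–Rado question for all but finitely many pairs $(q,n)$ with $q\ge t+2$, and we show that this threshold is sharp (Theorem 3). For binary words, we prove an analogue of Kleitman's theorem (Theorem 4).

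Our starting point is the method of Pham, Goyal and Kiah [8], who adapted the recursion rules of [9]. They allow two words to have different lengths, remove one letter at a time, and branch only at a mismatch. The number of branches then depends on the number of deletions and not on $n$. We use this idea twice. Applied to two *families* of words, it gives an inequality of hypercontractive type, proved by induction on the length as in the Hamming space [10]. Applied to a word and a member of an anticode, it confines all branching to a bounded set of positions.

We also borrow three other ideas. Section V adapts the peeling procedure of Kupavskii and Zakharov [11] and the branching argument of Erdős and Lovász [12]. Our counts of balls follow [6] in their treatment of alternating segments. Aperiodic factors were used to pin down alignments in [13].

## II. Preliminaries

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. A word $x$ has length $|x|$ and letters $x_1,x_2,\dots$. A *factor* is a contiguous subword. A binary word is *alternating* if no two adjacent letters are equal.

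Let $\mathrm{LCS}(x,y)$ be the length of a longest common subsequence, and put
$$\delta(x,y)\triangleq|x|+|y|-2\,\mathrm{LCS}(x,y).$$
This metric counts the insertions and deletions needed to turn $x$ into $y$. For $1\le t<n$, a set $\mathcal F\subseteq\Sigma^n$ is an *anticode of diameter $t$* if $\delta(x,y)\le2t$ for all $x,y\in\mathcal F$. The quantity of interest is
$$M_q(n,t)\triangleq\max\{|\mathcal F|:\mathcal F\subseteq\Sigma^n\text{ is an anticode of diameter }t\},$$
and an anticode of this size is *optimal*.

Let $a+b=t$ and $|z|=n+a-b$. The *ball of type $(a,b)$* centered at $z$ is
$$\mathcal B(z)\triangleq\{x\in\Sigma^n:\delta(x,z)\le t\}.$$
Every ball is an anticode, by the triangle inequality. A ball of type $(0,t)$ consists of the supersequences of $z$, and we call it an *insertion ball*.

**Theorem 1** (Levenshtein [14], [15]). *Every insertion ball has size*
$$I(n,t)\triangleq\sum_{i=0}^t\binom ni(q-1)^i .$$
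*A word $w$ with $r\ge a$ runs has at least $\binom{r-a+1}{a}$ subsequences of length $|w|-a$.*

**Theorem 2** ([5], [7]). *Let $q=2$ and $n\ge2$. Then $M_2(n,1)=n+1$. If the maximal alternating factors of $z\in\Sigma^n$ have lengths $s_1,\dots,s_\alpha$, then the ball of type $(1,1)$ centered at $z$ has size*
$$(n+1-\alpha)(n-1)+2-\sum_{j=1}^\alpha\binom{s_j-1}{2}.\tag{1}$$

### A. Our Contributions

**Theorem 3** (Main Theorem). *For every $t\ge1$ there is $n_0(t)$ with the following property. Let $n>t$ and $q\ge t+2$, and suppose that $q>10^6t^2$ or $n\ge n_0(t)$. Then*
$$M_q(n,t)=\sum_{i=0}^t\binom ni(q-1)^i,$$
*and the optimal anticodes are precisely the insertion balls. If $q\le t+1$ and $n$ is large, then some optimal anticode is not an insertion ball.*

**Theorem 4** (Binary Words). *Let $q=2$ and $t\ge2$. For sufficiently large $n$, the optimal anticodes are precisely the largest balls. Their centers have length $n-1$, $n$ or $n+1$.*

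For $t=2$ the relevant balls have type $(1,1)$, so Theorem 2 gives the exact value.

**Corollary 5.** *For sufficiently large $n$, $M_2(n,2)$ is the maximum of (1) over all compositions $s_1+\dots+s_\alpha=n$.*

**Remark.**

- The constant $10^6$ is not optimized.
- We do not determine $M_q(n,t)$ exactly for $3\le q\le t+1$. For $q=2$ and $t\ge3$, Theorem 4 does not identify the best center.
- Asymptotic notation refers to $n\to\infty$, with constants that depend on $q$ and $t$ only.

The proofs rest on four statements. The first, proved in Section III, holds for all parameters.

**Theorem 6** (Upper Bound). *For all $q\ge2$ and $1\le t<n$, we have $M_q(n,t)\le(90qn/t)^t$.*

Since $I(n,t)\ge(qn/2t)^t$, this is within a factor of $180^t$ of the truth. Section IV supplies the constructions.

**Proposition 7** (Lower Bound).

1. *For $a+b=t$, some ball of type $(a,b)$ has size at least $\frac{(q-1)^b}{a!\,b!}n^t-O(n^{t-1/2})$.*
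2. *If $q=t+1$ and $n\ge t+2$, then some anticode of size $I(n,t)$ is not an insertion ball.*

In Section V we apply Theorem 6 over an auxiliary small alphabet to treat large alphabets.

**Proposition 8** (Large Alphabets). *Let $n>t$ and $q>10^6t^2$. An anticode of diameter $t$ that lies in no insertion ball has size less than $I(n,t)/2$.*

Section VI treats long words by means of the following statement.

**Proposition 9** (Stability). *Every anticode of diameter $t$ has all but $O(n^{t-1})$ of its words in a single ball.*

We expect that the quadratic condition on $q$ can be weakened.

**Conjecture.** There is an absolute constant $C$ such that the insertion balls are the only optimal anticodes whenever $n>t$ and $q\ge Ct$.

## III. Upper Bound

We prove Theorem 6 through a statement about two families of words whose lengths may differ. Fix $0<\eta\le1/60$ and put
$$\varepsilon=(\eta/q)^{1/3},\qquad\lambda=1+8\eta,\qquad\Phi(\mathcal X,\mathcal Y)\triangleq\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\varepsilon^{\delta(x,y)}.$$

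**Theorem 10.** *Let $\mathsf S(m,n)$ be the statement that*
$$\Phi(\mathcal X,\mathcal Y)\le\lambda^{m+n}\big(|\mathcal X||\mathcal Y|\big)^{2/3}\quad\text{for all }\mathcal X\subseteq\Sigma^m,\ \mathcal Y\subseteq\Sigma^n.$$
*Then $\mathsf S(m,n)$ holds for all $m,n\ge0$.*

**Lemma 11** (Base Cases). *$\mathsf S(0,n)$ and $\mathsf S(m,0)$ hold.*

*Proof.* If $m=0$, then $\Phi=\varepsilon^n|\mathcal X||\mathcal Y|$ and $\varepsilon^n(|\mathcal X||\mathcal Y|)^{1/3}\le\eta^{n/3}\le1$. The other case is symmetric. ∎

**Lemma 12** (Induction Step). *For $m,n\ge1$, the statements $\mathsf S(m-1,n-1)$, $\mathsf S(m-1,n)$ and $\mathsf S(m,n-1)$ imply $\mathsf S(m,n)$.*

Lemma 12 is proved in Subsection B. The two lemmas give Theorem 10 by induction on $m+n$.

*Proof of Theorem 6.* For an anticode $\mathcal F$, Theorem 10 gives
$$\varepsilon^{2t}|\mathcal F|^2\le\Phi(\mathcal F,\mathcal F)\le\lambda^{2n}|\mathcal F|^{4/3}.$$
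Hence $|\mathcal F|\le(q/\eta)^t\lambda^{3n}\le(q/\eta)^t\exp(24\eta n)$. Take $\eta=t/(60n)$ and note that $60\exp(0.4)<90$. ∎

### A. Recursion Rules

The first rule is the standard recursion for longest common subsequences. It also holds for last letters.

**Lemma 13.** *For letters $c\ne c'$, we have $\delta(cx,cy)=\delta(x,y)$ and*
$$\delta(cx,c'y)=1+\min\{\delta(x,c'y),\ \delta(cx,y)\}.$$

For a family $\mathcal X$, let $\mathcal X_c$ consist of its words that begin with $c$. Let $\mathcal X'_c$ be obtained from $\mathcal X_c$ by removing that first letter.

**Lemma 14.** *For families of nonempty words,*
$$\Phi(\mathcal X,\mathcal Y)\le\sum_{c\in\Sigma}\Big[\Phi(\mathcal X'_c,\mathcal Y'_c)+\varepsilon\,\Phi(\mathcal X'_c,\mathcal Y\setminus\mathcal Y_c)+\varepsilon\,\Phi(\mathcal X\setminus\mathcal X_c,\mathcal Y'_c)\Big].$$

*Proof.* Apply Lemma 13 to each pair. When the first letters differ, bound the larger of the two resulting weights by their sum. ∎

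Later sections need the branches of this recursion. For words $x,y$, a *state* is a pair $(i,j)$ with $0\le i\le|x|$ and $0\le j\le|y|$. It lies in *row* $i$ and *column* $j$. It is *open* if $x_{i+1}$ and $y_{j+1}$ exist and are equal, and *blocked* otherwise. A *path* for $(x,y)$ starts at $(0,0)$ and moves as follows.

- From an open state, it makes a *free move* to $(i+1,j+1)$, matching the two letters.
- From a blocked state, it makes a *paid move* of cost one. This is either a *down move* to $(i+1,j)$, skipping $x_{i+1}$, or a *right move* to $(i,j+1)$, skipping $y_{j+1}$.

By Lemma 13, the least cost of a path to $(|x|,|y|)$ is $\delta(x,y)$. A path attaining it is *optimal*. On a path of cost at most $d$, every state satisfies $|i-j|\le d$.

A path that ends in a blocked state is determined by its sequence of paid moves. This is the counting principle that we take from [8].

### B. Proof of Induction Step

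Assume that $\mathcal X$ and $\mathcal Y$ are nonempty. Put $\alpha_c=|\mathcal X_c|/|\mathcal X|$, $\beta_c=|\mathcal Y_c|/|\mathcal Y|$ and
$$D=1-\sum_c\alpha_c\beta_c=\sum_c\alpha_c(1-\beta_c)=\sum_c(1-\alpha_c)\beta_c .$$
By Lemma 14 and the hypotheses, $\Phi(\mathcal X,\mathcal Y)\le\lambda^{m+n-2}(|\mathcal X||\mathcal Y|)^{2/3}\,\Gamma$, where
$$\Gamma=\sum_c(\alpha_c\beta_c)^{2/3}+\varepsilon\lambda\sum_c\big(\alpha_c(1-\beta_c)\big)^{2/3}+\varepsilon\lambda\sum_c\big((1-\alpha_c)\beta_c\big)^{2/3}.$$
It remains to show that $\Gamma\le\lambda^2$.

Write $(\alpha_c\beta_c)^{2/3}=(\alpha_c\beta_c)^{1/3}\alpha_c^{1/3}\beta_c^{1/3}$. Hölder's inequality bounds the first sum by $(1-D)^{1/3}\le1-D/3$. By concavity, each of the other sums is at most $q^{1/3}D^{2/3}$. The AM–GM inequality gives
$$2\lambda\eta^{1/3}D^{2/3}=\Big(\frac D2\cdot\frac D2\cdot32\lambda^3\eta\Big)^{1/3}\le\frac{D+32\lambda^3\eta}3 .$$
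Since $\lambda^3\le3/2$, we obtain $\Gamma\le1+16\eta\le\lambda^2$. ∎

## IV. Lower Bound

A *script* on a word $z$ of length $n+a-b$ selects $t$ of its letters and deletes $a$ of them. In front of each of the other $b$ selected letters, it inserts a different letter. The output lies in $\mathcal B(z)$.

*Proof of Proposition 7(1).* Let $z$ be a concatenation of alternating binary blocks of length $\lceil\sqrt n\rceil$, the last possibly shorter. Let each block begin with the last letter of the previous block.

Consider the scripts that select interior letters of $t$ distinct blocks, none of them the last block. There are at least $\binom ta(q-1)^b(n-O(\sqrt n))^t/t!$ of them. We show that their outputs are distinct.

Let $z_i$ be the leftmost letter that two such scripts treat differently. Their outputs agree up to this point. The next output letter is $z_i$ if $z_i$ is not selected, $1-z_i$ if it is deleted, and the inserted letter otherwise. So the outputs differ here, unless one script deletes $z_i$ and the other inserts $1-z_i$.

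In that case, let $\ell\ge1$ letters follow $z_i$ in its block. The first output continues with an alternating word of length $\ell$ and then repeats a letter. The second continues with an alternating word of length $\ell+2$. Again the outputs differ. ∎

*Proof of Proposition 7(2).* Let $\omega=01\cdots t$, and let $u$ be the suffix of length $n-t-2$ of $\omega^n$. Put
$$z=u\,10,\qquad y=u\,\omega\,1,\qquad x^*=u\,1\,0^{t+1},\qquad\mathcal F=\big(\mathcal B(z)\setminus\{x^*\}\big)\cup\{y\}.$$
Since $10$ is not a subsequence of $\omega1$, we have $y\notin\mathcal B(z)$. Hence $|\mathcal F|=I(n,t)$. We show that every $x\in\mathcal B(z)\setminus\{x^*\}$ shares with $y$ a subsequence of length $|u|+2=n-t$.

Suppose that $x$ does not begin with $u$. Write $u=u'u''$ and $x=u'cx'$, where $c$ differs from the first letter of $u''$. Then $u'c\,u''1$ is a subsequence of $x$. By periodicity, $u''\omega=\omega'u''$ for a rotation $\omega'$ of $\omega$, and $\omega'$ contains $c$. So $u'c\,u''1$ is also a subsequence of $y$.

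Suppose that $x=ux'$, so that $10$ is a subsequence of $x'$. If $x'$ has a $1$ after its first letter, then $x'_11$ is a common subsequence of $x'$ and $\omega1$. Otherwise $x'$ begins with $1$. As $x\ne x^*$, it also contains a letter $c\ge2$, and $1c$ is a common subsequence.

Thus $\mathcal F$ is an anticode. It contains $c^tz$ for every letter $c$, because $z$ is not constant. If $\mathcal F$ were an insertion ball with center $z'$, then choosing $c\ne z'_1$ would give $z'=z$. This contradicts $y\notin\mathcal B(z)$. ∎

**Example.** Let $q=3$, $t=2$ and $n=7$. Then $z=01210$, $y=0120121$ and $x^*=0121000$. The supersequence $0212100$ of $z$ shares $02121$ with $y$. The only word of $\mathcal B(z)$ that shares no subsequence of length five with $y$ is $x^*$.

## V. Exact Solution for Large Alphabets

Put $k=n-t$. A family of words of arbitrary lengths is *$k$-intersecting* if $\mathrm{LCS}(w,y)\ge k$ for all members $w,y$, including $w=y$. A word $u$ *covers* the family if $\mathrm{LCS}(u,y)\ge k$ for every member $y$.

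The next lemma bounds the members that cannot be shortened. The bound does not depend on $q$.

**Lemma 15.** *Let $i\ge1$ and $m=k+i$. Let $\mathcal G$ be a $k$-intersecting family of words of length at most $m$, and let $\mathcal W=\mathcal G\cap\Sigma^m$. If no proper subsequence of a member of $\mathcal W$ covers $\mathcal G$, then $|\mathcal W|\le(10^5mi)^i$.*

*Proof.* A *pattern* is a member of $\mathcal W$ in which at most $i$ letters have been replaced by blanks. If a pattern $S$ has a blank, its remaining letters do not cover $\mathcal G$. So we may fix $y(S)\in\mathcal G$ that shares no subsequence of length $k$ with them.

Let $L(S)$ be the set of pairs $(p,c)$ such that $p$ is a blank position of $S$ and $c$ occurs in $y(S)$ at a position within distance $i$ of $p$. Then $|L(S)|\le i(2i+1)\le3i^2$.

Suppose that $w\in\mathcal W$ agrees with $S$ outside the blanks. A common subsequence of $w$ and $y(S)$ of length $k$ must use a blank position $p$. It omits at most $i$ letters of either word, so $(p,w_p)\in L(S)$.

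Fix $y_0\in\mathcal W$. For each $w\in\mathcal W$, fix an optimal path $P(w)$ for $(w,y_0)$. It has $j\le i$ down moves and $j$ right moves. Let $S_0$ be $w$ with its $j$ skipped letters blanked. The pattern $S_0$ is determined by $P(w)$ and $y_0$. By the previous paragraph, we can fix patterns $S_0,S_1,\dots,S_j=w$, where $S_s$ arises by filling one blank with a pair from $L(S_{s-1})$.

Now choose a uniformly random map $h:\Sigma\to\{0,\dots,8i-1\}$ and apply it to words letter by letter. Let $N_s$ count the pairs $(p,c)\in L(S_{s-1})$ with $h(c)=h(w_p)$. Call $w$ *good* if

1. $P(w)$ is also a path for $(h(w),h(y_0))$, and
2. $N_1+\dots+N_j\le6i^2$.

Open states remain open under $h$. Each of the at most $2i$ states at which $P(w)$ pays becomes open with probability at most $1/(8i)$. So the first condition fails with probability at most $1/4$.

At most $i$ pairs of $L(S_{s-1})$ have $c=w_p$, so $\mathbb EN_s\le i+3i^2/(8i)=11i/8$. By Markov's inequality, the second condition fails with probability less than $1/4$. Hence we can fix $h$ for which at least half of $\mathcal W$ is good.

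A good word $w$ is determined by three pieces of data.

- *The word $h(w)$.* The set $h(\mathcal W)$ is an anticode of diameter $i$ over $8i$ letters. By Theorem 6, there are at most $(720m)^i$ choices.
- *The sequence of paid moves of $P(w)$.* Given $h(w)$, these sequences form a prefix-free set of binary words of length at most $2i$. So there are at most $4^i$ choices. We now know $P(w)$, $j$ and $S_0$.
- *For each $s$, the index of the chosen pair among the $N_s$ pairs counted above, in a fixed order.* These pairs are determined by $S_{s-1}$ and $h(w)$. The indices are $j$ positive integers with sum at most $6i^2$. So there are at most $\binom{6i^2}{j}\le(6\mathrm ei)^i$ choices.

Therefore $|\mathcal W|\le2(720\cdot4\cdot6\mathrm e\cdot mi)^i\le(10^5mi)^i$. ∎

*Proof of Proposition 8.* Let $\mathcal F$ be the anticode and put $\mathcal G_t=\mathcal F$. For $i=t,t-1,\dots,1$, proceed as follows.

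1. While some member of the current family $\mathcal G_i$ has a proper subsequence that covers the family, replace that member by the subsequence.
2. Let $\mathcal W_i$ consist of the members of length $k+i$, and let $\mathcal G_{i-1}$ consist of the others.

The families remain $k$-intersecting, and Lemma 15 applies to each $\mathcal W_i$. The family $\mathcal G_0$ is empty or consists of one word $z$ of length $k$. Every word of $\mathcal F$ is a supersequence of a word in $\mathcal G_0\cup\mathcal W_1\cup\dots\cup\mathcal W_t$.

A word of length $m=k+i$ has $I(n,t-i)$ supersequences of length $n$. For $i\le s\le t$,
$$\frac{\binom n{s-i}}{\binom ns}\le\frac{t^i}{(k+1)\cdots(k+i)}=\frac{t^i}{i!\binom mi}\le\Big(\frac{\mathrm et}m\Big)^i .$$
Comparing the two sums term by term gives $I(n,t-i)\le\big(\frac{\mathrm et}{m(q-1)}\big)^iI(n,t)$. Hence the sets $\mathcal W_i$ account for at most
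$$I(n,t)\sum_{i=1}^t\Big(\frac{10^5\,\mathrm e\,it}{q-1}\Big)^i\le I(n,t)\sum_{i\ge1}\Big(\frac{\mathrm e}{10}\Big)^i<0.4\,I(n,t)$$
words. If $\mathcal G_0$ is empty, we are done.

Otherwise, choose $y\in\mathcal F\setminus\mathcal B(z)$. Take $x\in\mathcal B(z)$ uniformly at random and consider the leftmost embedding of $z$ in $x$. Given the $t$ unused positions, each letter in those positions is uniform on a set of at least $q-1$ letters.

A common subsequence of $x$ and $y$ of length $k$ is not $z$. So it matches one of these $t$ letters with a letter of $y$ at most $t$ positions away. This is possible with probability at most $t(2t+1)/(q-1)<0.1$. Hence $|\mathcal F\cap\mathcal B(z)|<0.1\,I(n,t)$, and $|\mathcal F|<I(n,t)/2$. ∎

## VI. Exact Solution for Long Words

Throughout this section, $q$ and $t$ are fixed and $K=2^{2t+1}$.

### A. Critical Rows

A row $i<|u|$ is *critical* for $(u,y)$ if some path for $(u,y)$ of cost at most $2t$ ends at a blocked state in that row. This depends only on $y$ and $u_1\cdots u_{i+1}$.

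**Lemma 16.**

1. *At most $K$ rows are critical for $(u,y)$.*
2. *Suppose that $x$ and $u$ share their first $p$ letters, that $p+\ell\le|u|$, and that rows $p,\dots,p+\ell-1$ are not critical for $(u,y)$. If a path for $(x,y)$ of cost at most $2t$ first reaches row $p$ at $(p,j)$, then $y_{j+1}\cdots y_{j+\ell}=u_{p+1}\cdots u_{p+\ell}$.*

*Proof.* There are fewer than $K$ sequences of at most $2t$ paid moves, which proves the first part. For the second, the path up to $(p,j)$ is also a path for $(u,y)$. As such, it cannot be blocked in the next $\ell$ rows, so it continues with $\ell$ free moves. ∎

### B. Proof of Stability

Let $\mathcal F$ be a nonempty anticode and fix $x_0\in\mathcal F$. In this subsection, a *prefix* means a prefix of a member of $\mathcal F$.

**The tree.** For a prefix $v$ with $|v|<n$, there is at most one letter $c$ such that row $|v|$ is not critical for $(vc,x_0)$. This follows from Lemma 16(2), applied to a fixed optimal path for $(x,x_0)$, where $x\in\mathcal F$ extends $v$.

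Starting from a prefix $u$, keep appending this letter for as long as it exists and the result is a prefix. Call the final word the *spine* $\hat u$. The *children* of $u$ are the prefixes $\hat u_1\cdots\hat u_p\,c$, with $|u|\le p\le|\hat u|$, that are not prefixes of $\hat u$. We call $p$ the *position* of the child. Starting from the empty word, this defines a rooted tree in which each node has at most $qn$ children.

Each $x\in\mathcal F$ traces a branch from the root: at a node $u$ with $\hat u\ne x$, it steps to the unique child that is a prefix of $x$. The branch ends when $\hat u=x$, so it determines $x$. Each step has as its position a different critical row for $(x,x_0)$, so there are at most $K$ steps. Every leaf ends such a branch.

For $y\in\mathcal F$, a child of $u$ with position $p$ is *$y$-unsafe* if one of the following holds:

- (a) $p<|u|+3$ or $p>|\hat u|-4$;
- (b) row $p$ or row $p+1$ is critical for $(\hat u,y)$;
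- (c) $|p-p'|\le2t+3$ for the position $p'$ of some step of $y$.

Each node has at most $J=q(4t+16)K$ children that are $y$-unsafe.

Put $s=4KJ$. We define a *rank*, which is a variant of the Horton–Strahler number. Leaves have rank zero. If the largest rank among the children of $u$ is $\rho$, then $u$ has rank $\rho+1$ when more than $s$ children have rank $\rho$, and rank $\rho$ otherwise. Thus at most $s$ children share the rank of their parent.

A step that lowers the rank is a *drop*. A word $x$ is *$y$-safe* if none of its drops leads to a $y$-unsafe child. Two words are *compatible* if each is safe for the other.

Consider a drop of $x$ from $u$, with position $p$, that does not satisfy (a). Put $e=\hat u_{p+1}$ and $f=\hat u_{p+2}$, so that $x_{p+1}\ne e$. At this drop,

- deleting $x_{p+1}$ is *admissible* if $x_{p+2}x_{p+3}=ef$;
- inserting $e$ in front of $x_{p+1}$ is *admissible* if $x_{p+1}=f$.

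If $x$ has $t$ drops, none satisfying (a), then a *repair* of $x$ is a word obtained by performing one admissible operation at each drop. Let $\mathcal R(x)$ be the set of repairs. Every $z\in\mathcal R(x)$ satisfies $x\in\mathcal B(z)$.

**Lemma 17.** *If compatible words $x,y$ have $d$ and $d'$ drops, then $\delta(x,y)\ge d+d'$. If $d=d'=t$, then $\mathcal R(x)\cap\mathcal R(y)\ne\varnothing$.*

*Proof.* Take an optimal path for $(x,y)$. For a drop of $x$ with position $p$, let $(p,j)$ be the first state of the path in row $p$. Since (b) fails, Lemma 16 gives $y_{j+1}y_{j+2}=ef$. So this state is blocked. In the same way, the first state in the column of each drop of $y$ is blocked.

Since (a) and (c) fail, the state belonging to a drop of $x$ is at least four rows away from each of the other $d+d'-1$ states. The same holds for the drops of $y$ and columns. In particular the states are distinct, which proves the first claim.

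If $d=d'=t$, the path pays at these states only. So the paid move from $(p,j)$ is followed by at least two free moves. A down move therefore gives $x_{p+2}x_{p+3}=ef$, and a right move gives $x_{p+1}=f$. In other words, a down move is an admissible deletion and a right move is an admissible insertion. The drops of $y$ behave symmetrically.

Now follow the path and write down the matched letters, the letters of $y$ skipped at drops of $x$, and the letters of $x$ skipped at drops of $y$. The resulting word is a repair of both $x$ and $y$. ∎

**Lemma 18.** *There are a number $\Delta=O(n^{t-1})$ and a subset $\mathcal F'\subseteq\mathcal F$ with $|\mathcal F\setminus\mathcal F'|\le2\Delta$ such that:*

1. *every word of $\mathcal F'$ has exactly $t$ drops, none satisfying (a);*
2. *for each $y\in\mathcal F$, at most $\Delta$ words of $\mathcal F'$ are not $y$-safe.*

*Proof.* Let the root have rank $\rho$, and descend to a leaf as follows. If the current node has a child of the same rank, take one. Otherwise, choose uniformly among its more than $s$ children whose rank is one lower. The resulting word has $\rho$ drops. For fixed $y$, it fails to be $y$-safe with probability at most $KJ/s=1/4$.

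Two independent descents therefore give compatible words with probability at least $1/2$. By Lemma 17, $2\rho\le2t$. Hence every word has at most $t$ drops.

To specify a branch, first choose its length and which steps are drops, in at most $2^{K+1}$ ways. There are then at most $qn$ choices at a drop, at most $J$ at a $y$-unsafe drop, and at most $s$ at any other step. Put
$$\Delta=tJ\,2^{K+1}s^K(qn)^{t-1}.$$
At most $\Delta$ words have fewer than $t$ drops. For each $y$, at most $\Delta$ words have $t$ drops and are not $y$-safe. Let $\mathcal F'$ consist of the $x_0$-safe words with $t$ drops. ∎

It remains to pass from pairwise common repairs to a single center. For a nonempty word $z$, write the sequence of sets $\{z_1,z_2\},\{z_2,z_3\},\dots$ as maximal runs $E_1^{m_1}E_2^{m_2}\cdots$. The *shape* of $z$ consists of $z_1$, the sets $E_\sigma$ and the parities of the $m_\sigma$. A word is determined by its shape and its vector $(m_\sigma)$.

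A *box* is a set of words of one shape whose vectors form a Cartesian product of arithmetic progressions with difference two. These progressions are its *sides*.

**Lemma 19.** *If $x\in\mathcal F'$ and $\mathcal R(x)\ne\varnothing$, then $\mathcal R(x)$ is a box. At most $t$ of its sides have more than one element.*

*Proof.* If both operations are admissible at a drop, then $x_{p+1}x_{p+2}x_{p+3}=fef$. The two operations turn this factor into $ef$ and $efef$. Different drops are at least four positions apart.

So every repair arises from the shortest one by replacing some of at most $t$ disjoint factors $ef$ by $efef$. Each replacement preserves the shape and adds two to a fixed coordinate $m_\sigma$. ∎

*Proof of Proposition 9.* We may assume that $|\mathcal F'|>2\Delta$. Lemma 18(2) has two consequences.

- By averaging, some $y\in\mathcal F'$ is compatible with all but $2\Delta$ words of $\mathcal F'$. Let $\mathcal H$ be the set of words of $\mathcal F'$ compatible with $y$.
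- If no compatible pair joins $\mathcal X\subseteq\mathcal F'$ to $\mathcal Y\subseteq\mathcal F'$, then $|\mathcal X||\mathcal Y|\le\Delta(|\mathcal X|+|\mathcal Y|)$. Hence $\min\{|\mathcal X|,|\mathcal Y|\}\le2\Delta$.

By Lemma 17, each box $\mathcal R(x)$ with $x\in\mathcal H$ meets $\mathcal R(y)$. So all these boxes have the same shape.

Fix a coordinate $\sigma$, and let $A(x)$ be the side of $\mathcal R(x)$ in this coordinate. Let $v_\sigma$ be the largest $v\in A(y)$ such that more than $2\Delta$ words $x\in\mathcal H$ have $\min A(x)\ge v$. If there is no such $v$, put $v_\sigma=\min A(y)$.

At most $2\Delta$ words of $\mathcal H$ have $\min A(x)>v_\sigma$. This follows from maximality, and there are no such words if $v_\sigma=\max A(y)$.

Likewise, at most $2\Delta$ words of $\mathcal H$ have $\max A(x)<v_\sigma$. There are none if $v_\sigma=\min A(y)$. Otherwise, by Lemma 17, they are compatible with none of the more than $2\Delta$ words that have $\min A(x)\ge v_\sigma$.

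Thus each coordinate has at most $4\Delta$ exceptional words, and it has none when $|A(y)|=1$. Let $z\in\mathcal R(y)$ have vector $(v_\sigma)$. Then $z\in\mathcal R(x)$ for all but $4t\Delta$ words $x\in\mathcal H$. Hence $|\mathcal F\setminus\mathcal B(z)|\le(4t+4)\Delta$. ∎

### C. Sizes of Balls

**Lemma 20.** *Let $\mathcal B(z)$ have type $(a,b)$.*

1. *If $z$ has $r$ runs, then $|\mathcal B(z)|\le\frac{(q-1)^b}{a!\,b!}r^an^b+O(n^{t-1})$.*
2. *If $q=2$ and $z$ has an alternating factor of length $m$, then*
$$|\mathcal B(z)|\le\frac1{t!}\Big[\binom tan^t-\Big(\binom ta-1\Big)m^t\Big]+O(n^{t-1}).$$

*Proof.* For $x\in\mathcal B(z)$, take an optimal path for $(z,x)$. The word $x$ is determined by the paid moves, their rows, and the letters of $x$ that they skip. Hence only $O(n^{t-1})$ words have fewer than $t$ paid moves, or two paid moves in equal or adjacent rows, or a paid move in one of the last two rows.

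Every other word is the output of a script, as defined in Section IV. Moreover, a down move from $(i,j)$ is followed by a free move, so $z_{i+1}\ne x_{j+1}=z_{i+2}$. Thus each deleted letter ends a run. This proves the first part.

For the second part, there are $\binom ta\binom{|z|}t$ scripts in all. Of these, $\binom ta\binom{m-1}t$ select only letters of the alternating factor other than its first letter.

A single insertion or deletion raises the number of equal adjacent pairs by at most one. So these scripts turn the factor into a binary word with a prescribed first letter, a prescribed length, and at most $t$ equal adjacent pairs. They therefore have at most $\sum_{i\le t}\binom{m+t}i=m^t/t!+O(n^{t-1})$ outputs. ∎

### D. Proofs of Theorems 3 and 4

Let $\mathcal F$ be optimal and $n$ large. Let $\mathcal B(z)$, of type $(a,b)$, be the ball given by Proposition 9. Since $\mathcal B(z)$ is an anticode, $|\mathcal B(z)|\le|\mathcal F|$. Hence
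$$|\mathcal B(z)\setminus\mathcal F|\le|\mathcal F\setminus\mathcal B(z)|=O(n^{t-1}).\tag{2}$$
By Proposition 7(1) and Lemma 20(1), the pair $(a,b)$ maximizes $(q-1)^b/(a!\,b!)$, and
$$|\mathcal B(z)|\ge\frac{(q-1)^b}{a!\,b!}n^t-O(n^{t-1/2}).\tag{3}$$
In both proofs we suppose that some $y\in\mathcal F\setminus\mathcal B(z)$ exists. We then find $\Omega(n^t)$ words $x\in\mathcal B(z)$ with $\delta(x,y)>2t$, which contradicts (2). It follows that $\mathcal F\subseteq\mathcal B(z)$, and optimality gives $\mathcal F=\mathcal B(z)$.

*Proof of Theorem 3.* Proposition 8 settles the case $q>10^6t^2$. For each $t$, only finitely many $q$ remain. So it suffices to treat a fixed $q\ge t+2$ and large $n$. Since $q-1>t$, the maximizing type is $(0,t)$.

Choose $t$ disjoint intervals of length $\Omega(n)$ in $[0,|z|-t-1]$, ordered from left to right. Put $z^{(0)}=z$, and for $k=1,\dots,t$ proceed as follows.

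1. Choose $i_k$ in the $k$th interval such that, with $p_k=i_k+k-1$, none of the rows $p_k,\dots,p_k+t$ is critical for $(z^{(k-1)},y)$. This excludes at most $(t+1)K$ values.
2. Let $c_k$ be the least letter outside $\{z_{i_k+1},\dots,z_{i_k+t+1}\}$. It exists because $q\ge t+2$.
3. Obtain $z^{(k)}$ from $z^{(k-1)}$ by inserting $c_k$ in front of the letter $z_{i_k+1}$.

Since $c_k\ne z_{i_k+1}$, different choices give different words $x=z^{(t)}$. So we obtain $\Omega(n^t)$ words of $\mathcal B(z)$.

Suppose that one of them has $\delta(x,y)\le2t$. An optimal path for $(x,y)$ has at most $t$ right moves and at most $t$ down moves. By Lemma 16, when the path reaches row $p_k$, the next $t+1$ letters of $y$ all differ from $x_{p_k+1}=c_k$. The path must therefore skip $c_k$ with a down move.

This accounts for all $t$ down moves, so the matched letters spell $z$. Then $y\in\mathcal B(z)$, a contradiction.

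It remains to prove the last assertion. For $q=t+1$, it follows from Proposition 7(2). For $q\le t$ and large $n$, Proposition 7(1) gives a ball of type $(1,t-1)$ that is larger than $I(n,t)$. ∎

*Proof of Theorem 4.* Now $q=2$, so $|a-b|\le1$. As $t\ge2$, both $a$ and $b$ are positive. By (3) and Lemma 20, the word $z$ has $n-O(\sqrt n)$ runs, and all its alternating factors have length $o(n)$. In particular, $z$ splits into $O(\sqrt n)$ maximal alternating factors.

An *anchor* is a factor of length $6t+2$ whose only pair of equal adjacent letters is the last pair. An anchor has no period between $1$ and $6t$, since such a period would produce an earlier equal pair.

The maximal alternating factors shorter than $6t+2$ cover only $O(\sqrt n)$ letters. So a factor of $z$ of length $\Omega(n)$ contains unboundedly many longer ones. Their right ends supply $2t+1$ disjoint anchors.

Since $\mathcal F$ meets $\mathcal B(z)$, we have $t<\delta(z,y)\le3t$. An optimal path for $(z,y)$ thus has $\Omega(n)$ consecutive free moves. So we can write
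$$z=z'w_1w_2w_3w_4z'',\qquad y=y'w_1w_2w_3w_4y'',$$
where each $w_j$ has length $\Omega(n)$ and $\big||z'|-|y'|\big|\le3t$. Consider the words
$$x=z'w_1\tilde w_2\tilde w_3w_4z'',$$
where $\tilde w_2$ arises from $w_2$ by $a$ deletions and $\tilde w_3$ arises from $w_3$ by $b$ insertions. By Theorem 1, these are $\Omega(n^t)$ words of $\mathcal B(z)$. Only $O(n^{t-1})$ words are at distance less than $t$ from $z$, so we may restrict to those $x$ with $\delta(x,z)=t$.

Suppose that $\delta(x,y)\le2t$, and take an optimal path for $(x,y)$. Among $2t+1$ disjoint anchors in the factor $w_1$ of $x$, one is traversed by free moves only. It is matched to an occurrence in $y$ that lies at most $6t$ positions from its own copy in the factor $w_1$ of $y$. A nonzero displacement would be a period of the anchor, so the two occurrences coincide.

Hence the path passes through a state that cuts $w_1$ at the same place in $x$ and in $y$. The same holds for $w_4$. Split the path at these two states, and cancel common prefixes and suffixes by Lemma 13. This gives
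$$\delta(x,y)\ge\delta(z',y')+\delta(\tilde w_2\tilde w_3,\,w_2w_3)+\delta(z'',y'')\ge\delta(z,y)+\delta(x,z)>2t,$$
a contradiction. So $\mathcal F=\mathcal B(z)$. Since every ball is an anticode, the optimal anticodes are exactly the largest balls. ∎
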